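# Integral cohomology of Artin groups of type $B_n$, $\tilde A_n$ and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the cohomology of the Artin group $G_{B_n}$ with coefficients in $\mathbb Z[q^{\pm1},t^{\pm1}]$, as a module over this ring, for every $n$ and in every degree. Callegaro, Moroni and Salvetti obtained it over $\mathbb Q$. Our result comes from an explicit splitting of the Salvetti complex up to homotopy, which applies to every module on which the group acts through its abelianization.

We deduce the integral cohomology of the affine Artin groups of type $\tilde A_n$, where torsion of every order occurs. We also obtain that of the complex braid groups $B(de,e,n)$, and that of the braid groups with coefficients in the integral Burau representation.

## 1 Introduction

The integral cohomology of the braid groups has been known since the work of Fuks [Fu], F. Cohen [Co] and Vaĭnšteĭn [Va], and that of the Artin groups of type $B_n$ and $D_n$ since Gorjunov [Go]. Weinstein [We] recently treated the affine families $\tilde B_n,\tilde C_n,\tilde D_n$, leaving $\tilde A_n$ aside. With twisted coefficients, the braid groups were handled over $\mathbb Q[q^{\pm1}]$ by Frenkel [Fr], Markaryan [Ma] and De Concini, Procesi and Salvetti [DPS], and over $\mathbb Z[q^{\pm1}]$ by Callegaro [C2].

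In type $B_n$ there are two parameters. Callegaro, Moroni and Salvetti [CMS1, CMS2] computed the cohomology over $\mathbb Q[q^{\pm1},t^{\pm1}]$, and noted in [CMS2] that integral coefficients bring serious difficulties. Hoang [Ho] later described the homology of the rank one local systems over fields of characteristic zero. Callegaro and Marin [CM] treated $\mathbb F_p[t^{\pm1}]$ with $q=-1$. This gave the mod $p$ homology of the complex braid groups $B(2e,e,n)$, but left their integral homology open.

Here we solve the two-parameter problem over $\mathbb Z$. Theorem 3.1 gives $H^*(G_{B_n};\mathbb Z[q^{\pm1},t^{\pm1}])$ with its full module structure. It follows from a stronger statement, Theorem 3.3: the Salvetti complex is homotopy equivalent to a direct sum, indexed by partitions, of Koszul complexes tensored with explicit complexes having at most three terms. Being a homotopy equivalence, this survives every change of coefficients.

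The proof uses the filtration of [DPS, CMS1] and the product structure exploited in [Ma, C2]. Cycles obtained by dividing a boundary occur in [C2, CM], and the generators we use for the top-degree ideal occur over $\mathbb Q$ in [CMS2]. The new step is to build a single chain map over $\mathbb Z$ from such cycles. We show that it is an equivalence by specializing to an acyclic complex, in the manner of Zeeman's comparison theorem [Ze]. No differential of a spectral sequence has to be computed.

Section 4 derives the integral cohomology of $G_{\tilde A_{n-1}}$ and of $B(de,e,n)$ for $d\ge2$. Section 5 treats the Burau representation and the groups $B(e,e,n)$, extending work of Chen [Ch] and of Callegaro and Salvetti [CS]. Cup products are not considered.

## 2 Preliminary results

### 2.1 Artin groups and their inclusions

Put $A=\mathbb Z[q^{\pm1}]$ and $R=A[t^{\pm1}]$. Let $\epsilon_1,\dots,\epsilon_{n-1},\bar\epsilon_n$ be the standard generators of $G_{B_n}$, the edge labelled $4$ joining the last two. On any $R$-module we let $\epsilon_i$ act as $-q$ and $\bar\epsilon_n$ as $-t$. For $n\ge2$ this gives exactly the modules on which $G_{B_n}$ acts through its abelianization.

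The standard generators of the braid group $Br_k$ and of $G_{\tilde A_{n-1}}$ act on $A$-modules as $-q$. The groups $Br_0$ and $Br_1$ are trivial.

Consider the homomorphism $G_{B_n}\to\mathbb Z$ with $\epsilon_i\mapsto0$ and $\bar\epsilon_n\mapsto1$. For $n\ge3$ its kernel is $G_{\tilde A_{n-1}}$, whose standard generators are conjugates of $\epsilon_1$ [KP]. The kernel of its reduction modulo $e$ is the complex braid group $B(de,e,n)$, for any $d\ge2$ [BMR].

We write ${}_fX$ and $X/f$ for the kernel and cokernel of multiplication by $f$ on a module $X$. The letter $p$ always denotes a prime.

### 2.2 Cyclotomic polynomials and $q$-binomials

Let $\varphi_d$ be the $d$-th cyclotomic polynomial in $q$. We use the following classical fact (see [C2, Section 3]). For $a<b$,

$$(\varphi_a,\varphi_b)=\begin{cases}(\varphi_a,p)&\text{if $b/a$ is a power of the prime }p,\\ A&\text{otherwise.}\end{cases}\tag{1}$$

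Fix $N\ge1$. For $1\le a\le N$ put

$$\Pi_a=\Pi_{N,a}=\prod_{d\mid N,\ d>a}\varphi_d,\qquad \pi_a=\begin{cases}\varphi_a&\text{if }a\mid N,\ a\ge2,\\1&\text{otherwise.}\end{cases}$$

Thus $\Pi_{a-1}=\pi_a\Pi_a$ for $a\ge 2$.

**Lemma 2.1.** *The quotient $u_a=\binom Na_q/\Pi_a$ lies in $A$, and $u_1=1$. If $a\ge2$ divides $N$, then $u_a$ is invertible modulo $\varphi_a$.*

*Proof.* The polynomial $\binom Na_q$ is the product of the $\varphi_d$ with $(N\bmod d)<(a\bmod d)$. This gives the first sentence.

Now let $a\mid N$, and let $\varphi_d$ divide $u_a$. Then $d\nmid a$. If $a$ divided $d$, then $N\bmod d$ would be a multiple of $a$ smaller than $a$. We would have $d\mid N$ and $d>a$, but these factors have been removed. So neither of $a,d$ divides the other, and (1) applies. ∎

### 2.3 The Salvetti complex

Let $\bar C=\bigoplus_k\bar C_k$ be the free associative $A$-algebra on $x_1,x_2,\dots$, where $x_a$ has weight $a$ and degree $a-1$. Here $\bar C_k$ is the part of weight $k$.

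Let $S=A[\lambda_0,\lambda_1,\dots]$ be a polynomial ring. Let $C=\bigoplus_nC_n$ be the free left $S\otimes_A\bar C$-module on $z_0,z_1,\dots$, where $z_s$ has weight and degree $s$. With $N$ understood, put

$$L_a=\lambda_{N-1}\lambda_{N-2}\cdots\lambda_{N-a}.$$

Define $\partial$ by the graded Leibniz rule and

$$\partial x_a=\sum_{b=1}^{a-1}(-1)^{b-1}\binom ab_qx_bx_{a-b},\qquad \partial z_N=\sum_{a=1}^N(-1)^{a-1}\binom Na_qL_a\,x_az_{N-a}.$$

The identity $\binom Na_q\binom{N-a}b_q=\binom N{a+b}_q\binom{a+b}a_q$ gives $\partial^2=0$.

Read $x_a$ as the string $1^{a-1}0$ and $z_s$ as $1^s$, and read a string as a set of nodes of the Coxeter graph. Then $\bar C_k$ is the Salvetti chain complex of $Br_k$ over $A$. After the substitution

$$\lambda_j=1+tq^j,\tag{2}$$

$C_n$ is the Salvetti chain complex of $G_{B_n}$ over $R$. This means that $C_n\otimes_RM$ and $\operatorname{Hom}_R(C_n,M)$ compute $H_*(G_{B_n};M)$ and $H^*(G_{B_n};M)$ for every $R$-module $M$. See [Sa, DS], and [CMS1, Section 3] for the transposed formulas.

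Let $\mathcal F_s\subset C_n$ be the subcomplex spanned by the words ending in some $z_j$ with $j\le s$. Then $\mathcal F_s/\mathcal F_{s-1}=(S\otimes_A\bar C_{n-s})z_s$.

**Lemma 2.2.** *For $n\ge1$, the complex $C_n$ becomes contractible when the $\lambda_j$ are inverted.*

*Proof.* Let $u$ be a word in the $x_a$ and let $s\ge1$. The component of $\partial(uz_s)$ in $\mathcal F_0$ is $\pm\lambda_0\cdots\lambda_{s-1}ux_sz_0$. The words $ux_sz_0$ form a basis of $\mathcal F_0$. So $C_n$ becomes the cone of an isomorphism. ∎

### 2.4 Degree shift

The following is the integral form of a result of [C1, CMS1].

**Proposition 2.3.** *For $n\ge3$ and every $A$-module $M$,*

$$H^i(G_{\tilde A_{n-1}};M)\cong H^{i+1}(G_{B_n};M[t^{\pm1}]).$$

*Proof.* By Shapiro's lemma the left side is $H^i(G_{B_n};M[[t^{\pm1}]])$. Consider the exact sequence

$$0\to M[t^{\pm1}]\to M((t))\oplus M((t^{-1}))\to M[[t^{\pm1}]]\to0 .$$

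Each $1+tq^j$ acts invertibly on the middle term, so that term has no cohomology by Lemma 2.2. ∎

## 3 The cohomology of $G_{B_n}$

The answer is built from two families of $R$-modules. With the substitution (2), put

$$Q_N=R/(\Pi_aL_a:\ 1\le a\le N).$$

For $m\ge2$, let $P_m$ be the $R/(\varphi_m)$-module with generators $\xi_1,\dots,\xi_{m-1}$ and relations

$$(1+tq^{-a})\,\xi_{a-1}=\varphi_a\,\xi_a\qquad(2\le a\le m,\ \ \xi_m=0).$$

Let $\mathcal P_n$ be the set of partitions $\kappa$ with $|\kappa|<n$ and all parts at least $2$, including the empty partition. For $\kappa\in\mathcal P_n$ we write:

- $l$ for the number of parts, and $r$ for the number of distinct parts;
- $m$ for the smallest part, with $m=\infty$ if $\kappa$ is empty;
- $N=n-|\kappa|$.

A nonempty $\kappa$ is *admissible* if there is a prime $p$ such that all its parts have the form $mp^i$ with $i\ge0$. This prime is unique when $r\ge2$. For admissible $\kappa$ put

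$$(X_\kappa,c_\kappa)=\begin{cases}(P_m,\ n-2l)&\text{if }m\mid n,\\(Q_N/\varphi_m,\ n-2l+1)&\text{if }m\nmid n.\end{cases}$$

**Theorem 3.1.** *For every $n\ge1$, the graded $R$-module $H^*(G_{B_n};R)$ is the direct sum of the following:*

1. *$Q_n$ in degree $n$;*
2. *for each admissible $\kappa\in\mathcal P_n$ with $r=1$, the module $X_\kappa$ in degree $c_\kappa$;*
3. *for each admissible $\kappa\in\mathcal P_n$ with $r\ge2$ and each $0\le k\le r-2$, $\binom{r-2}k$ copies of ${}_pX_\kappa$ in degree $c_\kappa+k$, and $\binom{r-2}k$ copies of $X_\kappa/p$ in degree $c_\kappa+k+1$.*

The next proposition describes these modules over $A$, and hence as abelian groups.

**Proposition 3.2.** *There are isomorphisms of $A$-modules*

$$Q_N\cong A\oplus\bigoplus_{a=1}^{N-1}A/\Pi_{N,a},\qquad P_m\cong(A/\varphi_m)^{m-1}.$$

*If $m\nmid N$, then $\varphi_m$ is injective on $Q_N$, and the torsion subgroup of $Q_N/\varphi_m$ is*

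$$(1+tq^{N-1})(Q_N/\varphi_m)\cong\bigoplus_{a=1}^{N-1}A/(\varphi_m,\Pi_{N,a}).$$

*This subgroup is zero unless $m/\gcd(m,N)$ is a power of a prime, and in that case it is killed by that prime.*

*Proof.* The ring $R/(L_N)$ is $A$-free on $1,L_1,\dots,L_{N-1}$, and in it $t^{-1}$ is a polynomial in $t$. The $A$-span of the $\Pi_aL_a$ is an ideal there, because

$$\lambda_{N-a-1}\Pi_aL_a=\pi_{a+1}\Pi_{a+1}L_{a+1}.$$

This gives the formula for $Q_N$, in which the finite sum is the submodule $L_1Q_N$.

The relations of $P_m$ say that $t$ acts on the $\xi_a$ by an invertible triangular matrix over $A/\varphi_m$. So the $\xi_a$ are a basis over $A/\varphi_m$.

Suppose $m\nmid N$. Then $\varphi_m$ has no common factor with $\Pi_{N,a}$, which gives injectivity. Moreover $\Pi_{N,a}$ divides $q^N-1$. In $A/\varphi_m$ the element $q^N$ is a root of unity of order $m/\gcd(m,N)>1$. So $q^N-1$ is a unit unless this order is a power of a prime, and in that case it divides the prime. ∎

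**Remark.** After tensoring with $\mathbb Q$, only $Q_n$ and the partitions $(m,\dots,m)$ survive. Write $\{m\}_k=(R\otimes\mathbb Q)/(\varphi_m,1+tq^k)$. Then $P_m$ becomes $\bigoplus_{k=0}^{m-2}\{m\}_k$, and $Q_N/\varphi_m$ becomes $\{m\}_{n-1}$. These are the terms of degree less than $n$ in [CMS1, Theorem 3.1].

Torsion first appears for $n=6$. The nonzero modules are then

$$H^2=P_2,\qquad H^4=P_2\oplus P_3,\qquad H^5=Q_2/\varphi_4\oplus Q_1/\varphi_5,\qquad H^6=Q_6,$$

and $Q_2/\varphi_4\cong\mathbb Z^2\oplus\mathbb Z/2$ as a group.

### 3.1 Splitting the complex

In this subsection the $\lambda_j$ are independent variables.

For $m\ge2$ every coefficient of $\partial x_m$ is divisible by $\varphi_m$. So $y_m=\partial x_m/\varphi_m$ is a cycle of weight $m$ and degree $m-2$. Let $K_{m,k}$ be the two-term complex

$$A\,x_my_m^{k-1}\xrightarrow{\ \varphi_m\ }A\,y_m^k,$$

and let $K_{1,1}=Ax_1$.

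Let $\mu$ be a partition with at most one part equal to $1$. Let its distinct parts be $m_1>\dots>m_r$, with multiplicities $k_1,\dots,k_r$. Put

$$K_\mu=K_{m_1,k_1}\otimes_A\cdots\otimes_AK_{m_r,k_r},\qquad K_\emptyset=A.$$

Multiplication in $\bar C$ gives chain maps

$$\theta_k:\bigoplus_{|\mu|=k}K_\mu\longrightarrow\bar C_k .$$

For $\kappa\in\mathcal P_n$, the complex $K_\kappa$ is the Koszul complex on $\varphi_{m_1},\dots,\varphi_{m_r}$, with lowest degree $|\kappa|-2l$.

Next, let $E_N$ be the free $S$-complex with basis

- $z_N$ in degree $N$,
- $\alpha_1,\dots,\alpha_N$ in degree $N-1$,
- $\beta_2,\dots,\beta_N$ in degree $N-2$.

With the convention $\beta_1=\beta_{N+1}=0$, its differential is

$$\partial z_N=\sum_{a=1}^N\Pi_aL_a\alpha_a,\qquad \partial\alpha_a=\pi_a\beta_a-\lambda_{N-a-1}\beta_{a+1},\qquad\partial\beta_a=0.\tag{3}$$

For $m\le N$, let $E_{N,m}$ be the subcomplex spanned by $\alpha_1,\dots,\alpha_{m-1}$ and $\beta_2,\dots,\beta_m$. For $\kappa\in\mathcal P_n$ put

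$$E_\kappa=\begin{cases}E_{N,m}&\text{if $\kappa$ is nonempty and }m\mid N,\\E_N&\text{otherwise.}\end{cases}$$

**Theorem 3.3.** *Each $\theta_k$ is a homotopy equivalence. For each $n\ge1$ there is a homotopy equivalence of complexes of $S$-modules*

$$\Psi_n:\ D_n=\bigoplus_{\kappa\in\mathcal P_n}K_\kappa\otimes_AE_\kappa\longrightarrow C_n .$$

*In particular, under (2), the complex $D_n$ computes the homology and cohomology of $G_{B_n}$ with coefficients in any $R$-module.*

The statement about $\theta_k$ is a chain-level form of the computation in [C2]. We prove it together with the rest.

*Proof.* **Step 1: the map.** We realize the relations (3) inside $C_N$. Put

$$\alpha_a=(-1)^{a-1}u_a\,x_az_{N-a},$$

so that the first relation holds. From $\partial^2z_N=0$ we get, for $2\le a\le N$,

$$\sum_{b\ge a}\Pi_bL_b\,\partial\alpha_b=-\sum_{b<a}\Pi_bL_b\,\partial\alpha_b.\tag{4}$$

The left side is divisible by $L_a$, a monomial in the $\lambda_j$. The right side is divisible by $\Pi_{a-1}\in A$. So the common value is $\Pi_{a-1}L_a\beta_a$ for a unique $\beta_a\in C_N$, and $\beta_a$ is a cycle.

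The left side of (4) vanishes for $a=1$ and for $a=N+1$. Subtracting its values at $a$ and $a+1$ and dividing by $\Pi_aL_a$ gives the second relation of (3).

We thus have a chain map $E_N\to C_N$. Define $\Psi_n$ by multiplying it on the left by $\theta$.

The left side of (4) shows that $\beta_a\in\mathcal F_{N-a}$. Hence, for $a\ge2$,

$$\beta_a\equiv(-1)^{a-1}u_a(\varphi_a/\pi_a)\,y_az_{N-a}\pmod{\mathcal F_{N-a-1}}.\tag{5}$$

**Step 2: the graded pieces.** Filter $D_n$ by giving $z_N$ level $N$, and $\alpha_a,\beta_a$ level $N-a$. Then $\Psi_n$ preserves the filtrations.

In the associated graded complex of $E_N$, the differential reduces to $\alpha_a\mapsto\pi_a\beta_a$. Neither this nor (5) involves the $\lambda_j$. So the graded piece of $\Psi_n$ of level $s$ is obtained by extension of scalars from a map of $A$-complexes

$$\psi_s:D_{n,s}\to\bar C_{n-s}z_s.$$

We claim that

$$\psi_s\text{ is a quasi-isomorphism if and only if }\theta_{n-s}\text{ is one.}\tag{6}$$

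The complex $D_{n,s}$ is a direct sum of complexes of three kinds:

- (a) $K_\kappa z_s$, where $N=s$, and either $\kappa$ is empty or $m\nmid s$;
- (b) $K_\kappa\otimes\langle\alpha_a,\beta_a\rangle$, where $N=s+a$ and $\alpha_a\in E_\kappa$;
- (c) $K_\kappa\beta_m$, where $N=s+m$ and $m\mid s$.

A summand of kind (b) with $a\nmid N$ is contractible, since $\pi_a=1$. Consider one with $a\mid N$ and $a\ge m$. Since $\alpha_a\in E_\kappa$, we must have $m\nmid N$, and so $m\nmid a$. The summand is a Koszul complex on a list containing $\varphi_m$ and $\varphi_a$, so it is contractible by (1). Discard all these summands. Those left of kind (b) are indexed by all pairs $(\kappa,a)$ with $a\mid s$, $a<m$ and $|\kappa|+a=n-s$.

To each remaining summand attach a partition $\mu$ of $n-s$. In case (a) take $\mu=\kappa$. In case (b) add a part $a$ to $\kappa$, and in case (c) add a part $m$. Every partition of $n-s$ with at most one part $1$ arises exactly once:

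- from (a), if it is empty or its smallest part does not divide $s$;
- from (b), if its smallest part divides $s$ and occurs once;
- from (c), if its smallest part divides $s$ and is repeated.

(For $s=0$, every part divides $s$.)

The substitution $\alpha_a\mapsto x_az_s$, $\beta_a\mapsto y_az_s$ identifies the summand with $K_\mu z_s$. By (5), $\psi_s$ restricts there to $\theta_{n-s}$ in case (a). In cases (b) and (c) it restricts to $\pm u_a\theta_{n-s}$, where $a$ is the smallest part of $\mu$.

If $a=1$ then $u_a=1$. Otherwise $\varphi_a$ kills the homology of $K_\mu$, and $u_a$ is invertible modulo $\varphi_a$ by Lemma 2.1. So multiplication by $u_a$ is a quasi-isomorphism of $K_\mu$. This proves (6).

**Step 3: comparison.** The map $\theta_0$ is the identity. Let $n\ge1$, and assume that $\theta_k$ is a quasi-isomorphism for $k<n$. By (6), $\psi_s$ is a quasi-isomorphism for every $s\ge1$.

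Set all $\lambda_j$ equal to $1$. Then $C_n$ is acyclic by Lemma 2.2. Each $E_{N,m}$ is acyclic, because its differential is triangular with diagonal entries $-1$. Each $E_N$ is acyclic, because $E_N/E_{N,N}$ is the complex $z_N\mapsto\alpha_N$. Hence $D_n$ is acyclic, and so is the cone of $\Psi_n$.

This cone has a finite filtration whose graded pieces are the cones of the $\psi_s$. All pieces with $s\ge1$ are acyclic, so the piece with $s=0$ is acyclic too. Thus $\psi_0$ is a quasi-isomorphism, and so is $\theta_n$ by (6). This completes the induction.

Now return to $S$, which is free over $A$. Every graded piece of $\Psi_n$ is a quasi-isomorphism, hence so is $\Psi_n$. Finally, a quasi-isomorphism of bounded complexes of free modules is a homotopy equivalence. ∎

### 3.2 The cohomology of the summands

In the dual complex $E_N^*$ we have

$$\delta\beta_a^*=\pi_a\alpha_a^*-\lambda_{N-a}\alpha_{a-1}^*,\qquad\delta\alpha_a^*=\Pi_aL_az_N^*.$$

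**Lemma 3.4.** *Specialize $S$ to a unique factorization domain $O$ in which the $\lambda_j$ are nonzero. Fix $1\le a_0\le N$. Suppose that each $\pi_a$ with $a>a_0$ is nonzero and has no common factor with any $\lambda_j$. Then $z_N^*$, the $\alpha_a^*$ with $a\ge a_0$ and the $\beta_a^*$ with $a>a_0$ span a free resolution of*

$$O/(\Pi_aL_a:\ a\ge a_0),$$

*this module being placed in degree $N$.*

*Proof.* The $\delta\beta_a^*$ are independent, by triangularity. Let $\sum_{a=a_0}^kc_a\alpha_a^*$ be a cocycle. If $k=a_0$, it is zero. If $k>a_0$, divide the relation $\sum c_a\Pi_aL_a=0$ by $\Pi_k$. This shows that $\pi_k$ divides $c_kL_k$, hence $c_k$. Subtracting a multiple of $\delta\beta_k^*$ lowers $k$. ∎

*Proof of Theorem 3.1.* Make the substitution (2). By Theorem 3.3 we must compute the cohomology of each $K_\kappa^*\otimes E_\kappa^*$. By Lemma 3.4, $E_N^*$ resolves $Q_N$ in degree $N$. So the empty partition gives item 1.

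Let $\kappa$ be nonempty and not admissible. By (1), the ideal generated by the $\varphi_{m_i}$ is either the unit ideal outright or contains two different primes. In both cases $K_\kappa$ is contractible.

Let $\kappa$ be admissible, so that $N\equiv n\pmod m$. We check that $E_\kappa^*$ resolves a module $Z$ on which $\varphi_m$ is injective, with $Z/\varphi_m\cong X_\kappa$.

If $m\nmid n$, then $Z=Q_N$ in degree $N$, and Proposition 3.2 applies.

If $m\mid n$, the coboundary of $E_{N,m}^*$ is injective by triangularity. Its cokernel $Z$ lies in degree $N-1$. It has generators $\alpha_1^*,\dots,\alpha_{m-1}^*$ and relations

$$(1+tq^{N-a})\alpha_{a-1}^*=\pi_a\alpha_a^*\qquad(2\le a\le m,\ \ \alpha_m^*=0).$$

As in Proposition 3.2, $Z$ is $A$-free on these generators. Modulo $\varphi_m$ we have $q^N=1$. For $2\le a<m$, either $\pi_a=\varphi_a$, or $a\nmid m$ and both are units modulo $\varphi_m$ by (1). Rescaling the generators gives $Z/\varphi_m\cong P_m$.

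In both cases $K_\kappa^*\otimes E_\kappa^*$ is therefore quasi-isomorphic to the Koszul complex on $X_\kappa$ of the other $r-1$ cyclotomic polynomials, beginning in degree $c_\kappa$. For $r=1$ this gives item 2.

For $r\ge2$, each of these polynomials is $p$ times a unit in $A/\varphi_m$, by (1). A change of basis replaces the list by $(p,0,\dots,0)$, and this gives item 3. ∎

## 4 Some consequences

Theorem 3.1 and Propositions 2.3 and 3.2 give the following at once.

**Corollary 4.1.** *For $n\ge3$, the $A$-module $H^i(G_{\tilde A_{n-1}};A)$ is the degree $i+1$ part of the module in Theorem 3.1. Neither $H^*(G_{\tilde A_{n-1}};A)$ nor $H^*(G_{B_n};R)$ has an element of order $p^2$.*

The module induced from $R$ along $G_{B_n}<Br_{n+1}$ is identified in [CMS1, Section 2.3] with a twist of the Tong–Yang–Ma representation, using matrices over $R$. So Theorem 3.1 also gives the cohomology of $Br_{n+1}$ with coefficients in the integral form of that representation.

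### 4.1 The specialization $q=-1$

Put $\Lambda=\mathbb Z[t^{\pm1}]=R/(1+q)$ and $w=1-t^2$. Let

$$U^i=\bigoplus_{0\le2j<n}H^{i-2j}(Br_{n-1-2j};\mathbb Z),$$

with $t$ acting as $-1$. For $n=2h$ define

$$g_b=\frac h{\gcd(h,\operatorname{lcm}(1,\dots,b))},\qquad Y_h=\Lambda/(g_bw^b:\ 1\le b\le h).$$

For $n=2h$ we also define a finite graded module $T^*$. Let $p$ run over the primes, and put $v=v_p(h)$. Let $\nu$ run over the nonempty partitions with $|\nu|<h$ and parts in $\{p,p^2,\dots\}$. Say $\nu$ has $l$ parts, $r$ distinct parts and smallest part $p^j$. For each $0\le k\le r-1$, take $\binom{r-1}k$ copies of

$$\bigoplus_{i=1}^{\min(j,v)}\Lambda/(p,\,w^{p^i-p^{i-1}})\quad\text{in degree }n-2l+k.\tag{7}$$

If $j>v$, take also $\binom{r-1}k$ copies of

$$\Lambda/(p,\,w^{p^v})\quad\text{in degree }n-2l+k+1.\tag{8}$$

Then $T^*$ is the direct sum of all these modules.

**Theorem 4.2.** *The complex $\operatorname{Hom}_R(C_n,\Lambda)$ is quasi-isomorphic over $\Lambda$ to its cohomology, which is*

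$$H^i(G_{B_n};\Lambda)=\begin{cases}U^{i-1}&\text{if $n$ is odd},\\U^{i-1}\oplus T^i&\text{if $n=2h$ and }i\ne n,\\Y_h&\text{if }i=n=2h.\end{cases}$$

*Proof.* At $q=-1$ we have $\lambda_j=1+(-1)^jt$. Also $\varphi_2=0$, $\varphi_{2p^i}=p$ for $i\ge1$, and $\varphi_a=1$ for all other $a\ge3$.

So $K_\kappa$ is contractible unless $\kappa=2\nu$, where the parts of $\nu$ are powers of one prime ($1$ is allowed). In particular we may assume $N\equiv n\pmod2$. By Theorem 3.3, $\bigoplus_{|\kappa|=2k}K_\kappa$ computes the integral homology of both $Br_{2k}$ and $Br_{2k+1}$. It is quasi-isomorphic to its homology, being a complex of free abelian groups.

*Odd $n$.* Here $N=2j+1$ and all $\pi_a$ equal $1$. By Lemma 3.4, $E_\kappa^*=E_N^*$ resolves $\Lambda/(1+t)$ in degree $2j+1$. Summing over $\kappa$ gives $U^{*-1}$.

*Even $n$.* Here $N=2j+2$ and $\pi_2=\Pi_1=0$. So $\beta_2^*\mapsto-(1+t)\alpha_1^*$ is a direct summand of every $E_\kappa^*$. It resolves $\Lambda/(1+t)$ in degree $2j+1$, and these summands again give $U^{*-1}$. Let $E'_\kappa$ be the complementary summand, spanned by the other basis elements. It is zero if $m=2$.

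For empty $\kappa$ we have $\Pi_{2b}=\Pi_{2b+1}=g_b$ and $L_{2b}=w^b$. By Lemma 3.4 with $a_0=2$, the complex $E'_\kappa$ resolves $Y_h$ in degree $n$.

There remain the partitions $\kappa=2\nu$ with $\nu$ and $j$ as in the definition of $T^*$. Now $K_\kappa^*$ is quasi-isomorphic to the sum over $k$ of $\binom{r-1}k$ copies of $\mathbb Z/p$ in degree $|\kappa|-2l+k+1$. So we only need $E'_\kappa$ modulo $p$.

If $j\le v$, then $E_\kappa=E_{N,2p^j}$. If $j>v$, then $E_\kappa=E_N$ and $v_p(N/2)=v$. Modulo $p$, the element $\pi_a$ vanishes when $a=2p^i$ divides $N$, and is a unit otherwise. Hence $E'_\kappa/p$ splits into blocks.

- For $1\le i\le\min(j,v)$, one block is spanned by the $\beta_a^*$ and $\alpha_{a-1}^*$ with $2p^{i-1}<a\le2p^i$. Eliminating generators, we see that it resolves the cyclic $\Lambda/p$-module with relation $\prod_a\lambda_{N-a}=w^{p^i-p^{i-1}}$, in degree $N-1$.
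- If $j>v$, there is one more block, the complex of Lemma 3.4 with $a_0=2p^v$. It resolves $\Lambda/(p,w^{p^v})$ in degree $N$.

These give (7) and (8). Finally, $U^{n-1}$ and $T^n$ vanish for even $n$, for degree reasons. ∎

### 4.2 The affine groups

**Corollary 4.3.** *Let $n\ge3$. If $n$ is odd, then $H^i(G_{\tilde A_{n-1}};\mathbb Z)\cong U^i$. If $n=2h$, then $H^i(G_{\tilde A_{n-1}};\mathbb Z)\cong U^i\oplus T^{i+1}$ for $i\neq n-1$, and*

$$H^{n-1}(G_{\tilde A_{n-1}};\mathbb Z)\cong\mathbb Z^2\oplus\bigoplus_{b=1}^{h-1}(\mathbb Z/g_b)^2 .$$

*Proof.* Apply Proposition 2.3 to Theorem 4.2. The group $\Lambda/(w^h)$ has basis $w^b,tw^b$ for $0\le b<h$. Since $g_{b+1}\mid g_b$ and $g_h=1$, the ideal defining $Y_h$ is spanned there by the $g_bw^b$ and $g_btw^b$ with $b\ge1$. ∎

Since $g_1=h$, the top cohomology of $G_{\tilde A_{2h-1}}$ has an element of order $h$. By contrast, none of the other classical families, spherical or affine, has an element of order $p^2$ in its integral cohomology [We].

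### 4.3 The groups $B(de,e,n)$ with $d\ge2$

Put $\varepsilon=\gcd(2,e)$. For $n=2h$ and each prime $p$, put

$$f=v_p(e/\varepsilon),\qquad v=v_p(h),\qquad c=\min(f,v).$$

**Corollary 4.4.** *Let $d\ge2$ and $n\ge2$. If $n$ is odd, then $H^i(B(de,e,n);\mathbb Z)\cong U^i\oplus U^{i-1}$. If $n=2h$, one must add to these groups $\varepsilon$ copies of each of the following:*

1. *for each summand $\Lambda/(p,w^k)$ of $T^i$, the group $(\mathbb Z/p)^{\min(k,p^f)}$ in degree $i$ and in degree $i-1$;*
2. *in degree $n$, the group*
$$\mathbb Z\oplus\bigoplus_p\bigoplus_{i=0}^{c-1}(\mathbb Z/p^{v-i})^{p^{i+1}-p^i};$$
3. *in degree $n-1$, the group*
$$\mathbb Z\oplus\bigoplus_p\Big((\mathbb Z/p)^{(v-c)p^c}\oplus\bigoplus_{i=0}^{c-1}(\mathbb Z/p^{c-i})^{p^{i+1}-p^i}\Big).$$

*Proof.* Let $\chi=1-(-t)^e$. By Shapiro's lemma we need $H^*(G_{B_n};\Lambda/\chi)$. By Theorem 4.2, a summand $X$ of $H^i(G_{B_n};\Lambda)$ contributes $X/\chi$ in degree $i$ and ${}_\chi X$ in degree $i-1$. Since $\chi$ kills $U^*$, we get $U^i\oplus U^{i-1}$.

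The other summands are extended from $\Lambda_0=\mathbb Z[\sigma^{\pm1}]$, where $\sigma=t^2=1-w$. The module $\Lambda/\chi$ is free of rank $\varepsilon$ over $\Lambda_0/(1-\sigma^{e/\varepsilon})$. So it suffices to find the kernel and cokernel of $1-\sigma^{e/\varepsilon}$ on the corresponding $\Lambda_0$-modules.

These are finitely generated abelian groups on which $w$ is nilpotent. Localize at $p$, and put $O=\mathbb Z_{(p)}[w]$ and $F_i=1-\sigma^{p^i}$. Then $1-\sigma^{e/\varepsilon}$ acts as a unit times $F_f$. Since $F_f\equiv w^{p^f}\pmod p$, item 1 follows.

The module corresponding to $Y_h$ is $O/I_v$, where

$$I_v=(p^{v-i}w^{p^i}:\ 0\le i\le v).$$

The formula $v_p\binom{p^i}b=i-v_p(b)$ gives $F_i\equiv\pm w^{p^i}\pmod{pI_{i-1}}$, with $I_{-1}=0$. By induction, $I_v$ is generated by the elements $\gamma_i=p^{v-i}F_i$ for $0\le i\le v$.

If $f\ge v$, then $F_f\in I_v$. The kernel and cokernel are both $O/I_v$, as claimed in items 2 and 3.

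Suppose $f<v$. The cokernel is $O/(F_f,\,p^{v-f}I_f)$. The ring $O/F_f$ has basis $w^b$ for $0\le b<p^f$. Since $F_f\in I_f$, the image of $I_f$ in it is spanned by the $p^{f-i}w^b$ with $p^i\le b<p^{i+1}$ and $i<f$. This gives item 2.

The kernel is isomorphic to the kernel of $I_v/F_fI_v\to O/F_f$. By the argument of Lemma 3.4, the relations among the $\gamma_i$ are generated by

$$p\gamma_i=(F_i/F_{i-1})\gamma_{i-1}\qquad(1\le i\le v).$$

For $i>f$ we have $F_i/F_{i-1}\equiv p\pmod{F_f}$. Replacing $\gamma_i$ by $\gamma_i-\gamma_{i-1}$ for these $i$ gives

$$I_v/F_fI_v\cong I_f/F_fI_f\ \oplus\ \big(O/(p,F_f)\big)^{v-f}.$$

The second summand maps to zero in $O/F_f$. On the first, the map is $p^{v-f}$ times the natural one. As $O/F_f$ is torsion-free, the kernel there is $(F_f)/F_fI_f\cong O/I_f$. This gives item 3. ∎

## 5 Related topological constructions

Sending $\bar\epsilon_n$ to $1$ gives a decomposition $G_{B_n}=\Phi\rtimes Br_n$, where $\Phi$ is the fundamental group of a disc with $n$ punctures. The homology $V=H_1(\Phi;\Lambda)$ of its infinite cyclic cover is the reduced Burau representation in the variable $-t$. It is $\Lambda$-free of rank $n-1$. Chen [Ch] computed the corresponding braid homology over $\mathbb C$.

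Let $\tilde C_n$ be the specialization of $C_n$ at $q=-1$, $\lambda_0=1$ and $\lambda_j=1+(-1)^jt$ for $j\ge1$.

**Proposition 5.1.** *For $n\ge2$ and every $\Lambda$-module $M$,*

$$H^i(Br_n;\operatorname{Hom}_\Lambda(V,M))\cong H^{i+1}\big(\operatorname{Hom}_\Lambda(\tilde C_n,M)\big).$$

*Proof.* Let $\mathcal S$ be the Salvetti resolution of $\mathbb Z$ over $\mathbb ZG_{B_n}$ [Sa, DS]. It is free on the sets $\Gamma$ of nodes. The coefficient of $\Gamma\setminus\{j\}$ in $\partial\Gamma$ is $\pm\sum_\eta(-1)^{\ell(\eta)}\hat\eta$. Here $\eta$ runs over the minimal representatives of the cosets $W_\Gamma/W_{\Gamma\setminus\{j\}}$ of parabolic subgroups of the Coxeter group, and $\hat\eta$ is the positive lift of $\eta$.

Take $j=n$. The last reflection is conjugate to no other simple reflection, so left multiplication by it permutes these representatives (Deodhar's lemma). The terms of the sum therefore cancel in pairs in $\mathbb ZBr_n$.

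So we obtain a surjective chain map from $\Lambda\otimes_{\mathbb Z\Phi}\mathcal S$ to the Salvetti resolution of $Br_n$, by setting $t=-1$ and killing the sets that contain $n$. The source has homology $\mathbb Z$ in degree $0$ and $V$ in degree $1$. Hence the kernel has homology only in degree $1$, where it is $V$.

This kernel is free over $\Lambda[Br_n]$, on the sets $\Gamma\ni n$ and the elements $(1+t)\Gamma$ with $n\notin\Gamma$. In this basis its complex of coinvariants is $\tilde C_n$. So the right side of the statement is $\operatorname{Ext}^i_{\Lambda[Br_n]}(V,M)$. This equals the left side because $V$ is $\Lambda$-free. ∎

Theorem 3.3 holds for arbitrary $\lambda_j$, so it applies to $\tilde C_n$. Write $\tilde H^*$ for the cohomology of $\operatorname{Hom}_\Lambda(\tilde C_n,\Lambda)$.

**Theorem 5.2.** *The complex $\operatorname{Hom}_\Lambda(\tilde C_n,\Lambda)$ is quasi-isomorphic to $\tilde H^*$. This module is obtained from the one in Theorem 4.2 by three changes:*

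1. *omit the term $j=0$ from $U^*$;*
2. *in $Y_h$, replace the relation $w^h$ by $w^h/(1+t)$;*
3. *whenever $h-|\nu|=p^{\min(j,v)}$, divide the power of $w$ by $1+t$ in the last term of (7) and in (8), if these are present.*

*Proof.* Repeat the proof of Theorem 4.2 with $\lambda_0=1$. Among the relations found there, $\lambda_0$ is a factor only of the following: the relation $1+t$ for $N=1$ and $N=2$; the relation $L_n$ of $Y_h$; the relation of the $i$-th block when $N=2p^i$; and the relation of the final block when $N=2p^v$. ∎

Let $\Sigma$ be the cyclic $e$-fold cover of the disc, totally ramified over $n$ points, where $e\ge2$. Callegaro and Salvetti [CS] showed that the universal family of these curves is a classifying space for $B(e,e,n)$, and that it has a section over the configuration space. Therefore

$$H^i(B(e,e,n);\mathbb Z)\cong H^i(Br_n;\mathbb Z)\oplus H^{i-1}(Br_n;H^1(\Sigma;\mathbb Z)).$$

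**Corollary 5.3.** *Let $\chi'=(1-(-t)^e)/(1+t)$. Then*

$$H^i(B(e,e,n);\mathbb Z)\cong H^i(Br_n;\mathbb Z)\oplus\tilde H^i/\chi'\oplus{}_{\chi'}\tilde H^{i+1}.$$

*In particular, for odd $n$,*

$$H^i(B(e,e,n);\mathbb Z)\cong H^i(Br_n;\mathbb Z)\oplus\bigoplus_{0<2j<n}H^{i-1-2j}(Br_{n-1-2j};\mathbb Z/e).$$

*Proof.* The module $V$ consists of the vectors in $\Lambda^n$ with coordinate sum zero. The first homology of $\Sigma$ minus its ramification points consists of the vectors in $(\Lambda/\chi)^n$ whose coordinate sum is a multiple of $\chi'$, where $\chi=(1+t)\chi'$. Filling in those points kills $\chi'$ times each basis vector. Hence $H_1(\Sigma;\mathbb Z)=V/\chi'$.

Since $\operatorname{Hom}_{\mathbb Z}(\Lambda/\chi',\mathbb Z)\cong\Lambda/\chi'$, we get $H^1(\Sigma;\mathbb Z)\cong\operatorname{Hom}_\Lambda(V,\Lambda/\chi')$. Now apply Proposition 5.1 and Theorem 5.2. For odd $n$, note that $\chi'$ acts on $U^*$ as $e$. ∎

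**Remark.** For odd $n$ and squarefree $e$, these groups were determined in [CS]. For even $n$ we have given the answer as kernels and cokernels on explicit cyclic modules, without listing their invariant factors. Their exponent need not divide $e$. For example, with $\omega$ a primitive cube root of unity,

$$H^{12}(B(3,3,12);\mathbb Z)\cong\mathbb Z[\omega]/(1-\omega)^3\cong\mathbb Z/9\oplus\mathbb Z/3.$$

So the bound on the exponent stated for $n$ or $e$ odd in the introduction of the arXiv version of [CS] does not extend to even $n$.
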